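\documentclass[9pt,technote,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{times}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{On the degrees of freedom of wireless channels between apertures of arbitrary shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of spatial degrees of freedom between two bodies in free space is widely held to be the measure of the rays that join them, expressed in wavelengths. The general form of this rule, the mutual shadow formula, has so far rested on asymptotic reasoning and computation. In this paper, it is proved for the exact Helmholtz and Maxwell channels, without paraxial, far-field, or convexity assumptions. In dimension $d$, the number of degrees of freedom at wavelength $\lambda\to0$ is $(pA+o(1))\lambda^{1-d}$, where $p$ is the number of polarizations and $A$ is the measure of the oriented lines, each counted once per passage from the transmitter to the receiver. This holds at every gain threshold that tends to zero subexponentially in $1/\lambda$, and that range cannot be enlarged. The constant $A$ is the mutual shadow area unless the bodies interleave, in which case it can be larger by any factor. The limiting distribution of the channel gains and the asymptotic capacity are also determined.
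\end{abstract}

\section{Introduction} \label{SEC:Intro}

The spatial multiplexing gain of a multiple-input multiple-output (MIMO) link stops growing once the antennas are packed densely enough into given regions. The limit is a property of the regions and of the wave equation. For distant arrays of simple shape, it is given by a space-bandwidth product. Very large arrays, however, operate at distances comparable to their own size, and they may be curved or fill a volume. The channel is then no longer a Fourier transform, and one has to count the significant singular values of the Green operator between two general sets. The same number governs the compression of integral equations in computational electromagnetics.

The idea that this number is the \'etendue, i.e., the measure of the connecting rays, divided by the squared wavelength goes back to classical optics \cite{Gabor61,Walther67,Toraldo69}. For Fourier kernels, it is made precise by the theory of prolate spheroidal wave functions \cite{Slepian61,Landau75,Landau80}. That theory, together with expansions in spherical waves, underlies the results for scattered fields and far-field arrays \cite{Bucci89,Poon05,Franceschetti15} and for paraxial links \cite{Miller00,Pizzo22}. Approximate formulas for planar surfaces in the near field were given in \cite{Dardari20}. For the exact kernel between general sets, Engquist and Zhao \cite{Engquist18} proved upper and lower bounds by powers of the wavenumber, which do not determine a leading constant. A constant for arbitrary shapes was proposed by Gustafsson, first as the total shadow area of a radiating body \cite{Gustafsson24a} and then as the \emph{mutual shadow area} of a transmitter and a receiver \cite{Gustafsson24b}. The formula agrees with extensive computations and is the basis of recent work on moment matrices, channel strength, and reflecting environments \cite{Brick26,Gustafsson26,Chen26}. To our knowledge, it has not been proved for general shapes, and the range of gain thresholds for which it holds has not been identified.

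In this paper, we settle both points. We count degrees of freedom as aperture times angular spread, as in the analysis of colored scattering by Nam, Bai, Lee, and Kang \cite{Nam12}. In their model, a cluster of angular spread $|\Omega|$ is seen through two windows: the array, of length $L$, and a window of length $1/\Gamma$ created by correlation. By decomposing the channel in the two associated spaces of bandlimited functions, they show that only the common part of the windows counts, so that the degrees of freedom saturate at $|\Omega|\min\{L,1/\Gamma\}$. Free space has no correlation window, but every narrow cluster of directions is again seen through two windows, namely, the shadows of the two bodies. It should therefore carry at most its angular spread times the area of the overlap. We prove this analogous saturation for each cluster, with exponentially small error, and add up the results. For a matching lower bound, we find the limiting distribution of the singular values.

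The outcome is
\begin{equation}
\text{number of degrees of freedom}=\frac{p}{\lambda^{d-1}}\left(\int n(\ell)\,d\ell+o(1)\right), \label{EQ:Main}
\end{equation}
where $n(\ell)$ is the number of times the oriented line $\ell$ passes from the transmitter to the receiver. When $n(\ell)\le1$, this is the mutual shadow formula. Otherwise that formula has to be replaced by (\ref{EQ:Main}). The analytic tools are classical. The method of moments for eigenvalue distributions is that of \cite{Kac53}, and traces were used in \cite{GHZ15} to relate scattering phase shifts to a measure of rays. Directional low-rank expansions are familiar from fast algorithms \cite{Engquist07}, and the cutoff functions that give exponential accuracy are due to Ehrenpreis (see \cite[Secs.~1.4 and 8.4]{Hormander}).

Section \ref{SEC:Model} defines the channel and attaches a one-dimensional channel to each line. Section \ref{SEC:Gains} shows that the gains of the wave channel are distributed like those of the line channels. Section \ref{SEC:DoF} decomposes the channel into beams and obtains the main result, Theorem \ref{THM:Main}. Section \ref{SEC:Examples} gives examples, which show that the range of thresholds is optimal and that the multiplicity in (\ref{EQ:Main}) is needed. Far-field radiation and discrete antennas are treated in Section \ref{SEC:Discussion}.

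We use the following notation. The dimension is $d\ge2$, $D=d-1$, and $k=2\pi/\lambda$. The geometry is fixed, and limits are taken as $\lambda\to0$. The unit sphere of $\mathbb{R}^d$ is $\mathbb{S}^D$, and $\one$ denotes an indicator. The superscripts $T$ and $H$ denote the transpose and the adjoint. A compact operator $B$ has singular values $s_1(B)\ge s_2(B)\ge\cdots$ and Hilbert--Schmidt norm $\|B\|_{\HS}$, and $N(\tau;B)$ is the number of its singular values above $\tau$. The base of $\log$ is 2.

\section{Channel and aperture models} \label{SEC:Model}

For $v\in\mathbb{R}^d\setminus\{0\}$, let $r=|v|$ and $\theta=v/r$. The outgoing Green function of the Helmholtz equation, multiplied by $-2\ii k$, is
\begin{equation}
g(v)=\frac k2\left(\frac{k}{2\pi r}\right)^{d/2-1}H^{(1)}_{d/2-1}(kr),
\end{equation}
which equals $e^{\ii kr}/(\ii\lambda r)$ for $d=3$. We treat two models together. In the scalar model, $G=g$, $\Pi(\theta)=1$, and $p=1$. In the electromagnetic model, $d=3$, $G=(\mathbf{I}+k^{-2}\nabla\nabla^T)g$, $\Pi(\theta)=\mathbf{I}-\theta\theta^T$, and $p=2$. In both, $\Pi(\theta)$ is a projection of rank $p$.

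The transmit aperture $\cT$ and the receive aperture $\cR$ are disjoint. Each is a finite union of pieces of the following kinds.
\begin{enumerate}
\item A \emph{solid} is a compact subset of $\mathbb{R}^d$, with the volume measure.
\item A \emph{single sheet} is a compact subset of a smooth hypersurface with unit normal $\hat n$, with the area measure. It must face the other aperture: $(x-y)\cdot\hat n>0$ whenever $x\in\cR$, $y\in\cT$, and $\hat n$ is taken at one of these two points that lies on the sheet.
\item A \emph{double sheet} is a compact subset of such a hypersurface in arbitrary position. It transmits with a single and a double layer, or it receives the field and its normal derivative.
\end{enumerate}
The measures on $\cT$ and $\cR$ are denoted by $\mu$ and $\nu$, and the signal spaces are the direct sums of the $\mathcal{L}^2$ spaces of the pieces. The channel $\mathcal{H}$ is the integral operator with kernel $\mathcal{H}(x,y)=G(x-y)$, except that a double sheet contributes a second block of columns or rows, obtained by applying $(\ii k)^{-1}\hat n\cdot\nabla$ to $G$. From now on, $v=x-y$. The large-argument expansion of the Hankel function gives, uniformly on $\cR\times\cT$,
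\begin{equation}
\mathcal{H}(x,y)=(\ii\lambda r)^{-D/2}e^{\ii kr}\left(b(x,\theta)b(y,\theta)^T\otimes\Pi(\theta)+O(\lambda)\right), \label{EQ:Kernel}
\end{equation}
where $b=(1,\theta\cdot\hat n)^T$ on double sheets and $b=1$ elsewhere. In particular, $\|\mathcal{H}\|_{\HS}^2=O(\lambda^{-D})$. With transmit power $P$ and white Gaussian noise of level $\sigma^2$, the capacity is
\begin{equation}
\mathcal{C}=\max_{P_i\ge0,\ \sum_iP_i\le P}\ \sum_i\log\left(1+\frac{s_i(\mathcal{H})^2P_i}{\sigma^2}\right). \label{EQ:Cap}
\end{equation}

We next describe the ray counterpart of this channel. An oriented line is $\ell=u+\mathbb{R}\theta$ with $\theta\in\mathbb{S}^D$ and $u\perp\theta$, and lines are measured by $d\ell=d\theta\,du$. We write $y\prec x$ if $x$ comes after $y$ on $\ell$. Let $n(\ell)$ be the largest $m$ for which $\ell$ contains points
\begin{equation}
y_1\prec x_1\prec y_2\prec x_2\prec\cdots\prec y_m\prec x_m,\qquad y_i\in\cT,\ x_i\in\cR. \label{EQ:Chain}
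\end{equation}
This function is bounded, because the apertures are bounded and a positive distance apart. Define
\begin{equation}
A=\int n(\ell)\,d\ell. \label{EQ:A}
\end{equation}
The mutual shadow area is the measure $\int\min\{n(\ell),1\}\,d\ell$ of the lines that lead from $\cT$ to $\cR$. If either aperture is disjoint from the convex hull of the other, then $n(\ell)\le1$, and the two quantities coincide.

By Sard's theorem, almost every line crosses the sheets transversally, and hence at finitely many points. For such a line, let $\mu_\ell$ consist of the length measure on its intersections with the transmit solids and an atom of mass $1/|\theta\cdot\hat n|$ at each crossing of a transmit sheet. Define $\nu_\ell$ in the same way for $\cR$. The \emph{line channel} is
\begin{equation}
V_\ell:\mathcal{L}^2(\mu_\ell)\to\mathcal{L}^2(\nu_\ell),\qquad (V_\ell f)(x)=\int_{y\prec x}f(y)\,d\mu_\ell(y). \label{EQ:Line}
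\end{equation}
The points of $\cT\cup\cR$ on $\ell$ fall into alternating runs of transmit and receive points, and the kernel $\one\{y\prec x\}$ is constant on each pair of runs. After an initial receive run and a final transmit run are deleted, it becomes a triangular matrix of ones of order $n(\ell)$. Therefore,
\begin{equation}
\one\{y\prec x\}\ \text{has rank}\ n(\ell)\ \text{on}\ (\cR\cap\ell)\times(\cT\cap\ell). \label{EQ:Rank}
\end{equation}

We call the apertures \emph{regular} if, for almost every line, its intersection with each solid is the support of the length measure on that intersection. Every run then has positive mass, so $V_\ell$ has rank $n(\ell)$ for almost every $\ell$. Regularity excludes, for example, a surface declared to be a solid, which casts a shadow but carries no signal. It holds when the solids are closures of Lipschitz domains. Indeed, for fixed $\theta$, the boundary points at which the tangent plane does not exist or contains $\theta$ have a null projection, by Rademacher's theorem and the area formula. At every other boundary point, the line enters the interior on one side.

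\begin{remark}
The condition on single sheets cannot simply be dropped. A flat single sheet radiates mirror-symmetric fields, so the rays on its two sides cannot be used independently. The upper bound of Section \ref{SEC:DoF} needs neither this condition nor regularity.
\end{remark}

\section{Distribution of the channel gains} \label{SEC:Gains}

In this section, we compare the singular values of $\mathcal{H}$ with those of the line channels. We first collect the standard facts that are needed, then compute the moments of a smoothed channel, and finally deal with double sheets.

\subsection{Background results}

The min-max principle and Chebyshev's inequality give, for $\tau,\delta>0$,
\begin{equation}
N(\tau+\delta;B_1+B_2)\le N(\tau;B_1)+\delta^{-2}\|B_2\|_{\HS}^2. \label{EQ:Perturb}
\end{equation}
Thus an error of Hilbert--Schmidt norm $o(\lambda^{-D/2})$, such as the remainder in (\ref{EQ:Kernel}), does not change a limit of $\lambda^DN(\tau;\cdot)$ at its points of continuity. The next two theorems are quoted from the literature.

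\begin{theorem}[Stationary phase {\cite[Sec.~7.7]{Hormander}}] \label{THM:SP}
Let $f$ be smooth with compact support in $\mathbb{R}^m$, and let $\phi$ be smooth and real. If $\phi$ has no critical point on the support of $f$, then $\int fe^{\ii k\phi}dw=O(\lambda^M)$ for every $M$. If $0$ is the only critical point, $\phi(0)=0$, and the Hessian $\mathbf{Q}$ at $0$ is nonsingular with signature zero, then
\begin{equation}
\int fe^{\ii k\phi}\,dw=\lambda^{m/2}\left(|\det\mathbf{Q}|^{-1/2}f(0)+O(\lambda)\right).
\end{equation}
Both estimates are locally uniform when $f$ and $\phi$ depend smoothly on parameters.
\end{theorem}

\begin{theorem}[Semiclassical quantization {\cite[Chs.~4 and 14]{Zworski}, \cite[Sec.~7.7]{Hormander}}] \label{THM:Quant}
Let $\Sigma$ be a smooth hypersurface, and let $h(z,\xi)$ be smooth with compact support on its cotangent bundle. There are operators $B_k$ on $\mathcal{L}^2(\Sigma)$, bounded uniformly in $k$, such that
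\begin{equation}
B_k(fe^{\ii k\phi})=h(\cdot,d\phi)\,fe^{\ii k\phi}+O(\lambda)\quad\text{in }\mathcal{L}^2(\Sigma).
\end{equation}
The estimate is uniform for $f$ and real $\phi$ in bounded subsets of $C_c^\infty(\Sigma)$ and $C^\infty(\Sigma)$, respectively.
\end{theorem}

\subsection{Moments of the channel}

Enlarge each piece slightly to a bounded open subset of $\mathbb{R}^d$ or of its hypersurface, keeping the two apertures a positive distance apart. Let $\mathcal{Y}$ and $\mathcal{X}$ be the disjoint unions of the enlarged transmit and receive pieces, and extend $\mu,\nu,\mu_\ell,\nu_\ell$ to them. Let $\cU\subset\mathcal{X}\times\mathcal{Y}$ be the open set of pairs $(x,y)$ such that $\theta\cdot\hat n>0$ at each of the two points that lies on a sheet. For every nonnegative or integrable $f$ that vanishes outside $\cU$,
\begin{equation}
\iint f(x,y)\,r^{-D}\,d\nu(x)\,d\mu(y)=\int\iint_{y\prec x}f(x,y)\,d\nu_\ell(x)\,d\mu_\ell(y)\,d\ell. \label{EQ:Geom}
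\end{equation}
This standard identity of integral geometry follows from two changes of variables. Polar coordinates about $y$ give $d\nu=r^Dd\nu_\ell\,d\theta$, and projection along a fixed $\theta$ gives $d\mu=d\mu_\ell\,du$.

For a scalar amplitude $a\in\mathcal{L}^2(\cU)$, extended by zero, let $\mathcal{K}[a]$ and $V_\ell[a]$ be the operators with kernels
\begin{equation}
(\ii\lambda r)^{-D/2}e^{\ii kr}a(x,y)\Pi(\theta)\qquad\text{and}\qquad a(x,y)\one\{y\prec x\},
\end{equation}
respectively. By (\ref{EQ:Geom}),
\begin{equation}
\lambda^D\|\mathcal{K}[a]\|_{\HS}^2=p\iint|a|^2r^{-D}\,d\nu\,d\mu=p\int\|V_\ell[a]\|_{\HS}^2\,d\ell. \label{EQ:HS}
\end{equation}

\begin{lemma} \label{LEM:Szego}
Let $a\in\mathcal{L}^2(\cU)$ and $F_a(\tau)=\int N(\tau;V_\ell[a])\,d\ell$. Then $\lambda^DN(\tau;\mathcal{K}[a])\to pF_a(\tau)$ at every $\tau>0$ at which $F_a$ is continuous.
\end{lemma}

\begin{IEEEproof}
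Suppose first that $a\in C_c^\infty(\cU)$, and write $\mathcal{K}=\mathcal{K}[a]$. We claim that, for every $m\ge1$,
\begin{equation}
\lambda^D\Tr(\mathcal{K}^H\mathcal{K})^m\to p\int\Tr\left(V_\ell[a]^HV_\ell[a]\right)^m d\ell. \label{EQ:Moments}
\end{equation}
The case $m=1$ is (\ref{EQ:HS}). For $m\ge2$, the trace is an integral over closed polygons $y_1,x_1,y_2,\ldots,y_m,x_m,y_{m+1}=y_1$. If $r_e$ denotes the length of the edge $e$, the integrand is
\begin{equation}
\lambda^{-mD}\,e^{\ii k\Phi}\prod_er_e^{-D/2}\prod_{i=1}^m\overline{a(x_i,y_i)}\,a(x_i,y_{i+1}),\qquad
\Phi=\sum_{i=1}^m\left(|x_i-y_{i+1}|-|x_i-y_i|\right), \label{EQ:Polygon}
\end{equation}
multiplied by the trace of the product of the projections $\Pi$ of the $2m$ edges.

Direct every edge from its transmit end to its receive end. If $\Phi$ is stationary at a vertex in a solid, the two edges there have the same direction. At a vertex on a sheet, their directions have the same tangential part. Their normal parts are both positive on the support of the integrand, so they again agree. Hence, at a critical point, all edges have one direction $\theta$, all vertices lie on one line, and the trace of the projections is $p$. By Theorem \ref{THM:SP} and a finite partition of unity, it is enough to integrate over a small neighborhood of such a polygon.

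Fix $x_1$ and $y_1$. Let $\ell$ be the line from $y_1$ to $x_1$, and let $r_0=|x_1-y_1|$. Give each of the other $2m-2$ vertices a longitudinal coordinate $t$ and a transverse coordinate $w\in\mathbb{R}^D$ relative to $\ell$. For a vertex in a solid, we regard $t$ as a parameter. For a vertex on a sheet, transversality makes $t$ a smooth function of $w$, and the area element at $w=0$ is $dw/|\theta\cdot\hat n|$. The signed sum of the longitudinal lengths of the edges is identically zero. Expanding the edge lengths therefore gives
\begin{equation}
\Phi=\sum_{e}\frac{|\delta_e|^2}{2\rho_e}+O(|w|^3).
\end{equation}
Here $e$ runs over the $2m-1$ edges of the path $x_1,y_2,\ldots,x_m,y_1$, $\delta_e$ is the increment of $w$ along the path, and $\rho_e=\pm r_e$ is the length at $w=0$, with the sign that it has in $\Phi$. There are $m$ positive and $m-1$ negative $\rho_e$, and
\begin{equation}
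\sum_e\delta_e=0,\qquad\sum_e\rho_e=r_0>0.
\end{equation}

The Hessian in $w$ consists of $D$ copies of the tridiagonal matrix of the form $\sum_e\delta_e^2/\rho_e$. By induction on the length of the path, that matrix has determinant $(\sum_e\rho_e)/\prod_e\rho_e\ne0$. To find its signature, note that the form has $m$ positive and $m-1$ negative squares on $\mathbb{R}^{2m-1}$. With respect to the form, the orthogonal complement of the hyperplane $\sum_e\delta_e=0$ is spanned by $(\rho_e)_e$, on which the form equals $r_0>0$. The restriction to the hyperplane thus has signature zero. By Theorem \ref{THM:SP}, integration in $w$ contributes the factor
\begin{equation}
\lambda^{(m-1)D}\,r_0^{-D/2}\prod_e|\rho_e|^{D/2}.
\end{equation}
Its product with the powers of $\lambda$ and $r_e$ in (\ref{EQ:Polygon}) is $\lambda^{-D}r_0^{-D}$. The $2m-2$ vertices are now integrated along $\ell$ with respect to $\mu_\ell$ and $\nu_\ell$, subject to $y_i\prec x_i$ and $y_{i+1}\prec x_i$. Integrating in $(x_1,y_1)$ by (\ref{EQ:Geom}) proves (\ref{EQ:Moments}).

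Consider the finite measures $\lambda^D\sum_is_i^2\delta_{s_i^2}$, where $s_i=s_i(\mathcal{K})$ and $\delta_t$ is the unit mass at $t$. By (\ref{EQ:Moments}), their moments converge to those of the corresponding measure for $V_\ell[a]$, integrated against $p\,d\ell$. The latter has compact support: on the support of $a$, the crossings are uniformly transversal and bounded in number, so $\|V_\ell[a]\|$ is bounded. The measures therefore converge weakly. Integrating $t^{-1}\one\{t>\tau^2\}$ proves the lemma for smooth $a$.

For general $a$, choose $a'\in C_c^\infty(\cU)$ with $\iint|a-a'|^2r^{-D}d\nu\,d\mu\le\delta^4$. Apply (\ref{EQ:Perturb}) and (\ref{EQ:HS}) to both $\mathcal{K}$ and $V_\ell$. All limit points of $\lambda^DN(\tau;\mathcal{K}[a])$ then lie between $pF_a(\tau+3\delta)-2p\delta^2$ and $pF_a(\tau-3\delta)+2p\delta^2$. Let $\delta\to0$.
\end{IEEEproof}

If there are no double sheets, then $\cR\times\cT\subset\cU$, and the leading term of (\ref{EQ:Kernel}) is $\mathcal{K}[\one_{\cR\times\cT}]$. This gives the following theorem.

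\begin{theorem} \label{THM:Gains}
Suppose that the apertures consist of solids and single sheets. Then
\begin{equation}
\lim_{\lambda\to0}\lambda^DN(\tau;\mathcal{H})=p\int N(\tau;V_\ell)\,d\ell
\end{equation}
at every $\tau>0$ at which the right-hand side is continuous.
\end{theorem}

For example, if a hyperplane separates two solids, a line from one to the other has a single nonzero squared gain, equal to the product of its two chord lengths.

\subsection{Double sheets and the lower bound}

A point of a double sheet couples a ray with its mirror image. We separate the two by precoding and combining. Let $\gamma$ be smooth on $[0,1]$, zero near $0$, and equal to one on $[\gamma_0,1]$. On an enlarged double sheet, let $\zeta$ be a smooth cutoff equal to one on the original piece, and define the column vectors
\begin{equation}
h_\pm(z,\xi)=\tfrac12\,\zeta(z)\,\gamma(c)\,(1,\ \pm1/c)^T,\qquad c=\sqrt{1-|\xi|^2},
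\end{equation}
extended by zero to $|\xi|\ge1$. For the phase $r=|x-y|$, the differential along the sheet has $c=|\theta\cdot\hat n|$. On the original piece, we thus have
\begin{equation}
b^Th_\pm=\gamma(|\theta\cdot\hat n|)\,\one\{\pm\theta\cdot\hat n>0\}. \label{EQ:Split}
\end{equation}

Apply the operators of Theorem \ref{THM:Quant}, entry by entry, to the kernel of $\mathcal{H}$, first as a function of $y$ and then as a function of $x$. Use the identity on the other pieces. The result is the kernel of $B_r\mathcal{H}B_t$, where $B_r$ and $B_t$ are bounded uniformly in $k$. Each application multiplies the amplitude by the symbol, up to a Hilbert--Schmidt error $o(\lambda^{-D/2})$. For smooth amplitudes this is Theorem \ref{THM:Quant}, and it extends to square integrable amplitudes by density and the uniform bound. Hence, by (\ref{EQ:Split}),
\begin{equation}
\|B_r\mathcal{H}B_t-\mathcal{K}[a_\gamma]\|_{\HS}=o(\lambda^{-D/2}). \label{EQ:Decoupled}
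\end{equation}
In (\ref{EQ:Decoupled}), each double sheet is replaced by two copies with opposite normals. The amplitude $a_\gamma$ is the indicator of $(\cR\times\cT)\cap\cU$, with a factor $\gamma(\theta\cdot\hat n)$ for each endpoint that lies on such a copy. Lemma \ref{LEM:Szego} applies to this system, since it does not require the pieces of one aperture to be disjoint in space.

For almost every $\ell$, the operators $V_\ell[a_\gamma]$ and $V_\ell$ have the same nonzero singular values once $\gamma_0$ is small enough, because each transversal crossing is retained on exactly one copy. For regular apertures, Fatou's lemma then gives $\liminf_{\gamma_0\to0}\int\operatorname{rank}V_\ell[a_\gamma]\,d\ell\ge A$. For fixed $\gamma$, this integral is the limit of $F_{a_\gamma}(\tau)$ as $\tau\to0$. Since $s_i(B_r\mathcal{H}B_t)\le\|B_r\|\|B_t\|s_i(\mathcal{H})$, we obtain the following bound.

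\begin{corollary} \label{COR:Lower}
For regular apertures and every $\delta>0$, there is a $\tau>0$ such that $\liminf_{\lambda\to0}\lambda^DN(\tau;\mathcal{H})\ge pA-\delta$.
\end{corollary}

\section{Degrees of freedom and capacity} \label{SEC:DoF}

The moments give no information about gains that tend to zero with $\lambda$. Such gains could still be numerous and usable at high signal-to-noise ratio (SNR). In this section, we show that the gains beyond the first $(pA+\delta)\lambda^{-D}$ are exponentially small. We begin with a lemma on oscillatory integrals.

Call a family of smooth functions $f_M$, $M\ge1$, \emph{tame} if $|\partial^\alpha f_M|\le\alpha!\,C^M$ for all $|\alpha|\le M$, with $C$ independent of $M$. Equivalently, at every point, the Taylor polynomial of order $M$ is bounded by $C'^M$ on a complex polydisc of fixed radius. By Cauchy's estimates, tameness is preserved by sums, products, and composition with analytic maps on compact sets. For a compact set and a neighborhood of it, there are tame cutoffs equal to one on the set and supported in the neighborhood. They are obtained by convolving an indicator with $M$ mollifiers of width proportional to $1/M$, which gives $|\partial^\alpha f_M|\le(CM)^{|\alpha|}\le\alpha!\,e^{DCM}$ on $\mathbb{R}^D$.

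\begin{lemma} \label{LEM:Tame}
Let $f_M$ be tame and supported in a compact set $S\subset\mathbb{R}^D$. Let $\phi$ be real on $\mathbb{R}^D$, holomorphic and bounded in a complex neighborhood of $S$, and without critical points on $S$. Then, for all $\kappa>0$,
\begin{equation}
\left|\int f_Me^{\ii\kappa\phi}\,d\xi\right|\le\left(\frac{CM}{\kappa}\right)^M.
\end{equation}
The constant $C$ depends only on $D$, the tameness constant, the size of $S$, the width of the neighborhood, the bound on $\phi$, and the lower bound on $|\nabla\phi|$.
\end{lemma}

\begin{IEEEproof}
Integrating by parts $M$ times replaces $f_M$ by $\kappa^{-M}\mathcal{D}^Mf_M$, where $\mathcal{D}f=\ii\operatorname{div}(f\,\nabla\phi/(\nabla\phi\cdot\nabla\phi))$. The value of $\mathcal{D}^Mf_M$ at a point of $S$ is unchanged if $f_M$ is replaced by its Taylor polynomial of order $M$ there. On a polydisc of fixed radius, this polynomial is bounded by $C'^M$, and the coefficients of $\mathcal{D}$ are holomorphic and bounded. Shrink the polydisc to its center in $M$ equal steps. By Cauchy's estimate, each application of $\mathcal{D}$ costs a factor $O(M)$.
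\end{IEEEproof}

\subsection{Decomposition into beams}

Fix a small $\eta>0$. For each of the $2d$ signed coordinate vectors $e$, parametrize a hemisphere by
\begin{equation}
\theta(\xi)=\xi+\sqrt{1-|\xi|^2}\,e,\qquad\xi\in e^\perp.
\end{equation}
The line with direction $\theta(\xi)$ through $q\in e^\perp$ has coordinates $(\xi,q)$. Since $d\theta=d\xi/(\theta\cdot e)$ and $du=(\theta\cdot e)\,dq$, we have $d\ell=d\xi\,dq$.

Tile $e^\perp$ by cubes of side $\eta$, and keep those that contain a direction with $\theta\cdot e=\max_i|\theta_i|$. Enlarge them concentrically to side $L=(1+\eta)\eta$. Denote the enlarged cubes, for all $e$, by $Q_j$, their centers by $\xi_j$, and the corresponding angular clusters and central directions by $\Omega_j=\theta(Q_j)$ and $\omega_j=\theta(\xi_j)$. The clusters cover the sphere, and convergence of Riemann sums gives
\begin{equation}
W_\eta\triangleq\sum_j\one_{\Omega_j}\ge1,\qquad\int_{\mathbb{S}^D}(W_\eta-1)\,d\theta\to0\quad\text{as }\eta\to0. \label{EQ:Cover}
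\end{equation}
Choose tame cutoffs $\varphi_j$, equal to one on the original cubes and supported in fixed compact subsets of the interiors of the $\Omega_j$. Then $\chi_j=\varphi_j\prod_{i<j}(1-\varphi_i)$ is a tame partition of unity on the sphere. Let $\tilde\chi_j$ be a further tame cutoff inside $\Omega_j$, equal to one on the support of $\chi_j$.

All uses of Lemma \ref{LEM:Tame} below are uniform in their parameters, so one constant $C$, depending on $\eta$, serves for all of them. We take $M=\lfloor k/(3C)\rfloor$, so that $(CM/k)^M\le3^{-M}$. A quantity is called \emph{negligible} if it is $O(e^{-ck})$ uniformly, for some $c=c(\eta)>0$.

\subsubsection{Expansion in plane waves}

Let $r=|v|$ range over a compact subset of $(0,\infty)$, and put $\hat v=v/r$. In this subsection, $\theta$ is a variable of integration. Let $\psi$ be tame on the sphere, with $\psi=1$ where $\theta\cdot\hat v\ge1/2$ and $\psi=0$ where $\theta\cdot\hat v\le-1/2$. We claim that
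\begin{equation}
g(v)-\lambda^{-D}\int_{\mathbb{S}^D}\psi(\theta)e^{\ii k\theta\cdot v}\,d\theta\quad\text{is negligible}. \label{EQ:Plane}
\end{equation}
The phase $\theta\cdot v$ is stationary only at $\pm\hat v$. By Lemma \ref{LEM:Tame}, applied on each cluster, we may therefore replace $\psi$ by $\psi_0(\theta\cdot\hat v)$, where $\psi_0$ rises from $0$ to $1$ on $[-1/2,1/2]$ and both $\psi_0$ and $\psi_0'$ are tame. Put
\begin{equation}
\Psi(t)=\int_{t+\ii\infty}^{t}(1-z^2)^{(d-3)/2}e^{\ii krz}\,dz.
\end{equation}
The integral in (\ref{EQ:Plane}) then becomes
\begin{equation}
|\mathbb{S}^{D-1}|\int_{-1}^1\psi_0\Psi'\,dt=|\mathbb{S}^{D-1}|\left(\Psi(1)-\int_{-1/2}^{1/2}\psi_0'\Psi\,dt\right).
\end{equation}
Hankel's integral representation \cite[Ch.~VI]{Watson} states that $\lambda^{-D}|\mathbb{S}^{D-1}|\Psi(1)=g(v)$. For $d=3$, this is immediate from $\Psi(1)=e^{\ii kr}/(\ii kr)$. The function $e^{-\ii krt}\Psi(t)$ is holomorphic and uniformly bounded in a fixed neighborhood of $[-1/2,1/2]$. The last integral is thus negligible by Lemma \ref{LEM:Tame}, which proves (\ref{EQ:Plane}).

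Now choose
\begin{equation}
\psi_v=\sum_j\one\{\omega_j\cdot v>0\}\,\chi_j. \label{EQ:Psi}
\end{equation}
For small $\eta$, this function is one where $\theta\cdot\hat v\ge1/3$ and zero where $\theta\cdot\hat v\le-1/3$. With $\psi=\psi_v$ held fixed, (\ref{EQ:Plane}) therefore holds throughout a ball of fixed radius about $v$. The difference in (\ref{EQ:Plane}) solves the Helmholtz equation in that ball. By interior elliptic estimates, which cost only powers of $k$, its derivatives of any fixed order at $v$ are negligible as well. We may thus differentiate (\ref{EQ:Plane}) to obtain the kernel of $\mathcal{H}$.

On $\Omega_j$, write $\Pi=E_jE_j^T$, where $E_j(\theta)$ is real analytic and has $p$ orthonormal columns. Put $\beta_j(z,\theta)=b(z,\theta)\otimes E_j(\theta)$. Up to a negligible error,
\begin{equation}
\mathcal{H}(x,y)=\lambda^{-D}\sum_j\one\{\omega_j\cdot(x-y)>0\}\int\chi_j(\theta)\,\beta_j(x,\theta)\beta_j(y,\theta)^Te^{\ii k\theta\cdot(x-y)}\,d\theta. \label{EQ:Clusters}
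\end{equation}

\subsubsection{Subchannels of one cluster}

We expand each cluster in an orthogonal basis adapted to its angular support. It is convenient to use the Fourier basis of $Q_j$, whose role is similar to that of the prolate functions in \cite{Nam12}. The $j$th integral in (\ref{EQ:Clusters}) is $\int_{Q_j}f_x(\xi)\tilde f_y(\xi)^Hd\xi$, where
\begin{equation}
f_x=\frac{\chi_j\,\beta_j(x,\theta)}{\theta\cdot e}\,e^{\ii k\theta\cdot x},\qquad
\tilde f_y=\tilde\chi_j\,\beta_j(y,\theta)\,e^{\ii k\theta\cdot y}.
\end{equation}
The functions $L^{-D/2}e^{\ii k\xi\cdot q}$, $q\in(\lambda/L)\mathbb{Z}^D$, form an orthonormal basis on $Q_j$. Let $U_{jq}(x)$ and $\tilde U_{jq}(y)$ be the coefficients of $f_x$ and $\tilde f_y$. They are uniformly bounded matrices with $p$ columns, and Parseval's identity turns the integral into
\begin{equation}
\sum_qU_{jq}(x)\tilde U_{jq}(y)^H. \label{EQ:Parseval}
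\end{equation}

The integral defining $U_{jq}(x)$ has the phase $\theta(\xi)\cdot x-\xi\cdot q$. Its gradient is $\varpi(x,\xi)-q$, where $\varpi(x,\xi)$ is the point at which the line through $x$ with direction $\theta(\xi)$ meets $e^\perp$. For $x\in\cT\cup\cR$, this point moves by $O(\eta)$ as $\xi$ ranges over $Q_j$. Let $\ell_{jq}$ be the line with coordinates $(\xi_j,q)$, and let $Z_{jq}$ be the closed tube of radius $C_1\eta$ about it. For a suitable $C_1$ independent of $\eta$, the gradient has length at least $\eta$ throughout $Q_j$ whenever $x\notin Z_{jq}$. Apply Lemma \ref{LEM:Tame} with the phase divided by $1+|q|$ and with $\kappa=k(1+|q|)$. For $z\in(\cT\cup\cR)\setminus Z_{jq}$, this gives
\begin{equation}
U_{jq}(z),\ \tilde U_{jq}(z)=O\left(3^{-M}(1+|q|)^{-M}\right). \label{EQ:Tube}
\end{equation}
The sum of these bounds over $j$ and $q$ is negligible. Consequently, up to a negligible error,
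\begin{equation}
\mathcal{H}(x,y)=\lambda^{-D}\sum_{j,q}\one\{\omega_j\cdot(x-y)>0\}\,\one\{x,y\in Z_{jq}\}\,U_{jq}(x)\tilde U_{jq}(y)^H. \label{EQ:Beams}
\end{equation}
This is the saturation described in the introduction. A cluster has $|Q_j|\lambda^{-D}$ beams per unit area, and only those in both shadows contribute.

\subsubsection{Counting the subchannels}

Let $n_\delta(\ell)$ be defined as in (\ref{EQ:Chain}) for the closed $\delta$-neighborhoods of the apertures. For small $\delta$, these functions are uniformly bounded and vanish outside a fixed compact set of lines. They decrease to $n(\ell)$ as $\delta\to0$. Indeed, chains of a fixed length have a convergent subsequence, and the limiting chain is strictly ordered because $\cT\cap\cR=\emptyset$.

The first indicator in (\ref{EQ:Beams}) depends only on the orthogonal projections of $x$ and $y$ onto $\ell_{jq}$. For $x,y\in Z_{jq}$, these projections lie within $C_1\eta$ of $\cR$ and $\cT$, respectively. By (\ref{EQ:Rank}), applied to the neighborhoods, the $(j,q)$ term has rank at most $p\,n_{C_1\eta}(\ell_{jq})$.

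Assign to $(j,q)$ the set of lines $Q_j\times(q+[0,\lambda/L)^D)$, which has measure exactly $\lambda^D$. Suppose that $\lambda/L\le\eta$, and compare points at equal height along $e$. In the bounded region containing the apertures, every line $\ell$ of this set stays within $O(\eta)$ of $\ell_{jq}$, and the order of points is preserved. Hence $n_{C_1\eta}(\ell_{jq})\le n_{C_2\eta}(\ell)$, with $C_2$ independent of $\eta$. The rank of (\ref{EQ:Beams}) is therefore at most
\begin{equation}
p\sum_{j,q}n_{C_1\eta}(\ell_{jq})\le p\lambda^{-D}\int W_\eta(\theta)\,n_{C_2\eta}(\ell)\,d\ell.
\end{equation}
By (\ref{EQ:Cover}) and dominated convergence, the last integral tends to $A$ as $\eta\to0$. No smoothness of the apertures has been used, and we have proved the following theorem.

\begin{theorem} \label{THM:Upper}
Let $\cT$ and $\cR$ be any disjoint compact sets, and let $\delta>0$. There is a $c>0$ such that, for all sufficiently small $\lambda$, the kernel $\mathcal{H}(x,y)$ is within $e^{-ck}$, uniformly on $\cR\times\cT$, of a kernel of rank at most $(pA+\delta)\lambda^{-D}$.
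\end{theorem}

\subsection{Degrees of freedom and capacity at high SNR}

Fix $\delta>0$, and put $N_0=\lfloor(pA+\delta)\lambda^{-D}\rfloor$. Since $\mu$ and $\nu$ are finite, Theorem \ref{THM:Upper} gives
\begin{equation}
s_{N_0+1}(\mathcal{H})=O(e^{-ck}). \label{EQ:Tail}
\end{equation}
Let $\epsilon=\epsilon(\lambda)$ satisfy $\epsilon\to0$ and $\lambda\ln(1/\epsilon)\to0$. For small $\lambda$, this threshold exceeds (\ref{EQ:Tail}) and lies below the constant $\tau$ of Corollary \ref{COR:Lower}. For regular apertures, all limit points of $\lambda^DN(\epsilon;\mathcal{H})$ therefore lie in $[pA-\delta,pA+\delta]$.

For the capacity, let $\rho=P\lambda^D/\sigma^2$, and suppose that $\rho\to\infty$ with $\lambda\ln\rho\to0$. In (\ref{EQ:Cap}), apply $1+st\le(1+s)(1+t)$ and Jensen's inequality to the first $N_0$ terms, and apply $\ln(1+t)\le t$ to the others. This yields
\begin{equation}
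\mathcal{C}\le N_0\log\left(1+\frac{P}{\sigma^2N_0}\right)+\left(\|\mathcal{H}\|_{\HS}^2+\frac{P}{\sigma^2}s_{N_0+1}(\mathcal{H})^2\right)\log e
=(pA+\delta+o(1))\lambda^{-D}\log\rho.
\end{equation}
Conversely, if $0<2\delta<pA$, divide the power equally among the $N_1=\lfloor(pA-2\delta)\lambda^{-D}\rfloor$ strongest subchannels. By Corollary \ref{COR:Lower},
\begin{equation}
\mathcal{C}\ge N_1\log\left(1+\frac{\tau^2P}{\sigma^2N_1}\right)=(pA-2\delta+o(1))\lambda^{-D}\log\rho.
\end{equation}
Letting $\delta\to0$, we arrive at the main result.

\begin{theorem} \label{THM:Main}
Let $\cT$ and $\cR$ be disjoint regular apertures in $\mathbb{R}^d$, and let $A$ be given by (\ref{EQ:A}). For every threshold with $\epsilon\to0$ and $\lambda\ln(1/\epsilon)\to0$,
\begin{equation}
N(\epsilon;\mathcal{H})=\frac{pA+o(1)}{\lambda^{d-1}}. \label{EQ:DoF}
\end{equation}
If $\rho=P\lambda^{d-1}/\sigma^2\to\infty$ and $\lambda\ln\rho\to0$, then
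\begin{equation}
\mathcal{C}=\frac{pA+o(1)}{\lambda^{d-1}}\log\rho.
\end{equation}
If either aperture is disjoint from the convex hull of the other, $A$ is the mutual shadow area.
\end{theorem}

\begin{remark}
The bound (\ref{EQ:Tail}) survives multiplication of $\mathcal{H}$ on either side by operators of norm $e^{o(k)}$. Hence a linear structure inside the apertures, superdirective or otherwise, cannot raise the leading term of (\ref{EQ:DoF}) unless its response is exponentially large.
\end{remark}

\section{Examples} \label{SEC:Examples}

We evaluate the results for the scalar model in three dimensions. First, let $\cT$ be a ball of radius $R_1$, and let $\cR$ be a concentric sphere of radius $R_2>R_1$, which is a single sheet. A line at distance $u<R_1$ from the center has one nonzero gain, given by
\begin{equation}
s^2=2R_2\sqrt{\frac{R_1^2-u^2}{R_2^2-u^2}}.
\end{equation}
Here $A=4\pi^2R_1^2$, and (\ref{EQ:DoF}) returns the classical count $(kR_1)^2$ of spherical harmonics.

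This example shows that both conditions on $\epsilon$ are needed. The squared gains fill the interval $(0,2R_1]$, so by Theorem \ref{THM:Gains} a fixed threshold misses a positive fraction of the modes. At the other end, the exact squared singular values are
\begin{equation}
4k^4R_2^2\,|h^{(1)}_l(kR_2)|^2\int_0^{R_1}j_l(kt)^2t^2\,dt,
\end{equation}
with multiplicity $2l+1$, where $j_l$ and $h_l^{(1)}$ are spherical Bessel and Hankel functions. For $l/k\to u\in(R_1,R_2)$, Debye's formulas \cite[Ch.~VIII]{Watson} show that the singular value is $e^{-k(I(u)+o(1))}$, where
\begin{equation}
I(u)=u\operatorname{arcosh}(u/R_1)-\sqrt{u^2-R_1^2}.
\end{equation}
Since $I(u)\to0$ as $u\to R_1$, every threshold $e^{-ck}$ with fixed $c>0$ admits a positive multiple of $k^2$ additional modes.

Next, take two coaxial discs of radius $R$ at distance $\Delta$. A connecting line at angle $\vartheta$ to the axis has gain $1/\cos\vartheta$, and $A$ is the classical \'etendue
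\begin{equation}
A_\Delta=\frac{\pi^2}{4}\left(\sqrt{\Delta^2+4R^2}-\Delta\right)^2.
\end{equation}
For $\Delta\gg R$, the count $A_\Delta/\lambda^2$ reduces to the paraxial value $(\pi R^2)^2/(\lambda\Delta)^2$. For $\Delta\ll R$, it approaches $\pi^2R^2/\lambda^2$.

Finally, stack $2m$ such discs at spacing $\Delta$, as double sheets, and assign them alternately to the transmitter and the receiver. The discs met by a line are consecutive, and each adjacent pair contributes $A_\Delta$. Thus $A=(2m-1)A_\Delta$. The mutual shadow area is at most the measure of all oriented lines that meet the enclosing cylinder, which is $\pi$ times its surface area. As $\Delta\to0$, this bound tends to $2\pi^2R^2$, whereas $A\to(2m-1)\pi^2R^2$. The number of degrees of freedom can therefore exceed the mutual shadow prediction by an arbitrarily large factor. The reason is that the same line is reused between successive pairs of discs.

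\section{Discussion} \label{SEC:Discussion}

\subsection{Far-field radiation}

The formula of \cite{Gustafsson24a} concerns the far field of one body. The corresponding operator $\mathcal{F}$ maps sources on $\cT$ to functions on $\mathbb{S}^D$ and has the kernel $\lambda^{-D/2}(b(y,\theta)^T\otimes\Pi(\theta))e^{-\ii k\theta\cdot y}$. Suppose that $\cT$ consists of regular solids and double sheets. Let $A_{\cT}$ be the measure of the oriented lines that meet $\cT$, i.e., its shadow area integrated over all directions. For the thresholds of Theorem \ref{THM:Main},
\begin{equation}
N(\epsilon;\mathcal{F})=(pA_{\cT}+o(1))\lambda^{-D}.
\end{equation}

For the upper bound, write the kernel as $\lambda^{-D/2}\sum_j\chi_jE_j\tilde f_y^H$, and expand $\tilde f_y$ in its Fourier series. Each $(j,q)$ term has rank at most $p$. By (\ref{EQ:Tube}), the terms whose tubes miss $\cT$ have a negligible sum. The others are counted as in Section \ref{SEC:DoF}, with $n_\delta(\ell)$ replaced by the indicator that $\ell$ meets the $\delta$-neighborhood of $\cT$.

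For the lower bound, let $\cR$ be a large sphere about the origin, so that $A=A_{\cT}$. The direction of $x-y$ is then close to that of $x$, and we may use $\psi_x$ from (\ref{EQ:Psi}) in (\ref{EQ:Plane}). Up to a negligible error, this gives $\mathcal{H}=B\mathcal{F}$, where $B$ has the kernel $\lambda^{-D/2}\psi_x(\theta)e^{\ii k\theta\cdot x}$ and $\|B\|_{\HS}^2=O(\lambda^{-D})$. For every $t>0$,
\begin{equation}
N(\tau;B\mathcal{F})\le N(\tau/t;\mathcal{F})+t^{-2}\|B\|_{\HS}^2.
\end{equation}
Apply Corollary \ref{COR:Lower} and take $t$ large.

\subsection{Discrete antennas}

Place $J_t$ and $J_r$ antennas in the apertures, and multiply the matrix of sampled kernel values by $(\mu(\cT)\nu(\cR)/(J_tJ_r))^{1/2}$. Since Theorem \ref{THM:Upper} is a uniform approximation, the upper bound in (\ref{EQ:DoF}) holds for every number and placement of the antennas.

Independent uniform placement attains this bound, in probability, as soon as $\lambda^D\min\{J_t,J_r\}\to\infty$. To see this, note that $\mathcal{H}\mathcal{H}^H$ is an integral over $y$ of operators with Hilbert--Schmidt norm $O(\lambda^{-D})$. Replacing the integral by a sample mean causes an error whose expected squared Hilbert--Schmidt norm is $O(\lambda^{-2D}/J_t)=o(\lambda^{-D})$. The same estimate then applies at the receiver. By (\ref{EQ:Perturb}), applied to these Gram operators, Theorem \ref{THM:Gains} and Corollary \ref{COR:Lower} hold in probability for the sampled channel.

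\subsection{Conclusion}

We proved the shadow formulas for the degrees of freedom of scalar and electromagnetic channels in free space, and we found the multiplicity that must be included when the apertures interleave. The leading term is the same at all subexponentially small thresholds, and it is also the pre-log factor of the capacity. For solids and single sheets, the whole distribution of the gains is determined by one-dimensional channels along the rays. The results concern a homogeneous medium and give no rate for the remainder. A second term of the Landau--Widom type, and the corresponding law in the reflecting environments of \cite{Chen26}, remain to be established.

\end{document}
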